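\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{condition}[lemma]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\der}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\gam}{\gamma}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\us}{u_{\rm s}}
\newcommand{\ls}{l_{\rm s}}
\newcommand{\lmax}{l_{\rm max}}
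\newcommand{\umax}{u_{\rm max}}
\newcommand{\en}{{\rm en}}
\newcommand{\fsn}{\mathfrak{f}_{\rm sn}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Stability of accelerating transonic Euler--Poisson flows]
{Symmetric systems with a Keldysh-type degeneracy and the structural stability of all accelerating transonic solutions to the Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We first solve, without loss of derivatives, a boundary value problem for symmetric positive systems with a Keldysh-type degeneracy. We then prove that every one-dimensional accelerating smooth transonic solution to the steady Euler--Poisson system with constant ion density is structurally stable in a rectangular nozzle. The result holds in every dimension $n\ge2$ and on the entire interval of acceleration. The perturbed flows are classical and may have nonzero vorticity, variable entropy and a variable pseudo-Bernoulli function. Stability was previously known in two dimensions, for flows that are almost sonic throughout the nozzle and have small or large momentum density.
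\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Steady flows that pass continuously through the speed of sound lead to equations of mixed type. If the flow meets the sonic interface $x_1=\ls$ at a right angle, then the interface is characteristic, and the model is the Keldysh equation
\begin{equation}\label{keldysh}
(x_1-\ls)\der_{11}\psi-\der_{22}\psi+\der_1\psi=f.
\end{equation}
The first part of this paper concerns first-order systems with this degeneracy. The second part applies them to the Euler--Poisson system.

For $n\ge 2$, $L>0$ and a flat torus $\T$ of dimension $n-1$, write $x=(x_1,x')$ and set
\[
\Om=(0,L)\times\T,\qquad \Gamma_0=\{0\}\times\T,\qquad \Gamma_L=\{L\}\times \T .
\]
For $V:\Om\to\R^N$, consider the operators
\begin{equation}\label{operators}
\bar\cL V=\sum_{i=1}^n\bar A_i(x_1)\der_iV+\bar A_0(x_1)V,\qquad
\cL V=\sum_{i=1}^n A_i(x)\der_iV+\bar A_0(x_1)V.
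\end{equation}
Here $\bar A_0,\dots,\bar A_n$ are smooth on $[0,L]$, and $\bar A_i$, $A_i$ are symmetric for $i\ge1$. We suppose that $\bar\cL$ is positive in the sense of Friedrichs \cite{Friedrichs}, that the lowest eigenvalue of $\bar A_1$ changes from negative to positive at some $\ls\in(0,L)$, and that $\be\cdot\bar A_1(0)\be<0$ for a fixed vector $\be$. The exact hypotheses are in Condition \ref{cond}. Equation \eqref{keldysh}, written for $V=\nabla\psi$ and multiplied by $e^{-\varepsilon x_1}$ with $\varepsilon>0$ small, is an example.

\begin{theorem}\label{thm-1}
Assume Condition \ref{cond}, and let $k>\frac n2+1$ be an integer. If each $A_i$ is sufficiently close to $\bar A_i$ in $H^k(\Om)$, then for every $F\in H^k(\Om)$ the problem
\begin{equation}\label{bvp}
\cL V=F\quad\text{in }\Om,\qquad V\in\R\be\quad\text{on }\Gamma_0
\end{equation}
has a unique solution $V\in H^k(\Om)$.
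\end{theorem}

The accompanying estimates are in Theorem \ref{thm-linear}. For a scalar equation in the plane, results of this kind were obtained through a third-order singular perturbation by Kuz'min \cite{Kuzmin} and by Bae, Duan and Xie \cite{BDX}. We use the theory of symmetric positive systems \cite{Friedrichs,LaxPhillips,Rauch}. The point to check is that positivity survives differentiation in $x_1$ near the degenerate interface. Conditions of this sort go back to \cite{Friedrichs,Moser} for systems and to \cite{Kuzmin} for Keldysh equations.

Smooth transonic flows need not be stable, as Morawetz \cite{Morawetz} showed for flows past profiles. The situation is better for flows that accelerate through a nozzle. Besides \cite{Kuzmin}, we mention the construction of flows of Meyer type by Wang and Xin \cite{WangXin}. Weng and Xin treated rotational flows of a quasi two-dimensional model \cite{WengXin1}, and three-dimensional irrotational and Beltrami flows under a prescribed force \cite{WengXin2}.

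In the steady Euler--Poisson system
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\Div(\rho\bu)=0,\\
&\Div(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\Phi,\\
&\Div(\rho\mathscr B\bu)=\rho\bu\cdot\nabla\Phi,\\
&\Delta\Phi=\rho-\rho_I,
\end{aligned}\right.
\end{equation}
the force is generated by the flow itself. The unknowns are the density $\rho$, the velocity $\bu$, the pressure $p$ and the electric potential $\Phi$, and the ion density $\rho_I$ is given. The gas is polytropic with exponent $\gam>1$:
\[
p=S\rho^\gam,\qquad c^2=\gam S\rho^{\gam-1},\qquad \mathscr B=\frac{|\bu|^2}2+\frac{c^2}{\gam-1}.
\]
We call $M=|\bu|/c$ the Mach number and $K=\mathscr B-\Phi$ the pseudo-Bernoulli function.

For constant $\rho_I$, system \eqref{EP} has a family of one-dimensional transonic solutions, found by Luo and Xin \cite{LuoXin} and shown to be smooth in \cite{BDX}. Such a flow is subsonic at $x_1=0$, becomes sonic at $x_1=\ls$, and accelerates until $x_1=\lmax$. Bae, Duan and Xie \cite[Theorem 3.5]{BDX} proved its structural stability in a two-dimensional nozzle, within the class $K\equiv0$, under two restrictions. The momentum density $J$ has to be sufficiently small or sufficiently large, and the Mach number has to stay close to $1$ in the whole nozzle. To our knowledge, this is the strongest earlier result on multidimensional perturbations of these flows. For subsonic flows, see \cite{BDXsub}. For supersonic flows, see \cite{BDXX}, where the length of the nozzle is restricted. For flows in concentric cylinders, see \cite{WYZ}.

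Our main result removes these restrictions.

\begin{theorem}\label{thm-2}
Let $n\ge2$. Every one-dimensional accelerating smooth transonic solution to \eqref{EP} with constant ion density is structurally stable in the nozzle $(0,L)\times(-1,1)^{n-1}$, for every $L\in(\ls,\lmax]$. Small compatible perturbations of the ion density, of the exit potential, and of the tangential velocity, $K$, $S$ and $\der_1\Phi$ at the entrance yield a unique nearby classical solution. Its sonic set is a $C^1$ graph over the cross-section.
\end{theorem}

The precise version is Theorem \ref{thm-main}. Beyond $\lmax$ the background flow decelerates. In the appendix we show that stability persists as long as the flow remains supersonic, except possibly for a discrete set of lengths.

The restrictions in \cite{BDX} come from an energy estimate in which the coupling between the flow and the field is absorbed by the Cauchy--Schwarz inequality. We treat the coupling as a compact perturbation, so that only the uniqueness for the problem linearized at the background has to be proved. For each transversal Fourier mode, this is a question about a fourth-order system of ODEs with a singular point at $\ls$. The main step, Proposition \ref{prop-ode}, shows that the electric potential of a nontrivial mode cannot vanish at the exit. In the subsonic region we use a maximum principle. In the supersonic region the acoustic waves oscillate, and we combine a Sturm comparison with a monotone quadratic form. This form is modeled on Mammana's functional for third-order equations \cite{Mammana}; see also \cite{Hanan}.

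To include vorticity when $n\ge3$, we write the Euler equations as a single symmetric positive system for $(\bu,K,S)$. Weng and Yang \cite{WengYang} recently used an energy of the same kind, with the Bernoulli function as an unknown, for three-dimensional transonic spiral Euler flows. In their problem the degeneracy is of Tricomi type, the radial coefficient matrix is invertible everywhere, and there is no electric field.

Section \ref{sec-2} contains the linear theory. Section \ref{sec-3} describes the background flows and states Theorem \ref{thm-main}, which is proved in Section \ref{sec-4}.

\section{Well-posedness for a linear symmetric system of Keldysh type}\label{sec-2}

\subsection{Main theorem}
We write $\|\cdot\|_j$ for the norm of $H^j(\Om)$, and $|V|_j$ for the $H^j(\Gamma_0)$-norm of the trace of $V$. For $j\ge0$, define
\[
\cK_j:=\bar A_0+\bar A_0^T+(2j-1)\bar A_1'.
\]
These matrices play the role of the scalar quantities in \cite[Definition 2.1]{BDX}.

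\begin{condition}\label{cond}
There exist $\ls\in(0,L)$ and $\be\in\R^N$ such that
\begin{itemize}
\item[(i)] $\cK_0$ is positive definite on $[0,L]$;
\item[(ii)] $\bar A_1$ has one negative and $N-1$ positive eigenvalues on $[0,\ls)$, and it is positive definite on $(\ls,L]$;
\item[(iii)] $\be\cdot\bar A_1(0)\be<0$.
\end{itemize}
\end{condition}

\begin{theorem}\label{thm-linear}
Assume Condition \ref{cond}, and fix an integer $k>\frac n2+1$. There exist $\delta,C>0$, depending only on $(\bar\cL,\be,\Om,k)$, with the following property. If
\begin{equation}\label{small}
\sum_{i=1}^n\|A_i-\bar A_i\|_k<\delta,
\end{equation}
then for each $F\in H^k(\Om)$ problem \eqref{bvp} has a unique solution $V\in H^k(\Om)$, and
\begin{equation}\label{est-k}
\|V\|_k+|V|_k\le C\|F\|_k .
\end{equation}
Moreover, every $V\in H^1(\Om)$ with $V\in\R\be$ on $\Gamma_0$ satisfies
\begin{equation}\label{est-0}
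\|V\|_0\le C\|\cL V\|_0 .
\end{equation}
\end{theorem}

We use two classical facts on symmetric systems.

\begin{proposition}[\cite{Friedrichs,LaxPhillips,Rauch}]\label{prop-classical}
Let $A_1,\dots,A_n\in C^\infty(\overline\Om)$ be symmetric. Suppose that $A_1>0$ on $\Gamma_L$, and that on $\Gamma_0$ the matrix $A_1$ has $N-1$ positive eigenvalues and satisfies $\be\cdot A_1\be<0$.
\begin{itemize}
\item[(a)] If $W,\cL W\in L^2(\Om)$, then $W$ has a trace in $H^{-1/2}(\Gamma_0)$. If this trace has values in $\R\be$, then there are $W_l\in C^1(\overline\Om)$, with $W_l\in\R\be$ on $\Gamma_0$, such that $W_l\to W$ and $\cL W_l\to\cL W$ in $L^2(\Om)$.
\item[(b)] For each $k$ there is $\lambda_0\ge0$ such that, for every $F\in H^k(\Om)$, the equation $(\cL+\lambda_0)V=F$ has a solution $V\in H^k(\Om)$ with $V\in\R\be$ on $\Gamma_0$.
\end{itemize}
\end{proposition}

The hypotheses say that the boundary is noncharacteristic and that the boundary condition is maximal positive. Both statements can be found in \cite{Rauch}, the second in the form of tangential regularity. The normal derivatives are then given by the equation, since $A_1$ is invertible near $\der\Om$. The results are stated for bounded domains in $\R^n$, and they apply here because $\overline\Om$ is diffeomorphic to a closed collar of a torus embedded in $\R^n$.

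\subsection{A priori estimates}
In this subsection the $A_i$ are smooth and satisfy \eqref{small}, and $\lambda\ge0$. The constants $C$, $d$ and $\delta$ depend only on $(\bar\cL,\be,\Om,k)$. Since $H^k(\Om)\subset C^1(\overline\Om)$, Proposition \ref{prop-classical} applies when $\delta$ is small.

\begin{lemma}\label{lem-L2}
There is $d>0$, with $[\ls-2d,\ls+2d]\subset(0,L)$, such that the following holds for small $\delta$. If $W,\cL W\in L^2(\Om)$ and $W\in\R\be$ on $\Gamma_0$, then
\begin{equation}\label{L2-global}
\|W\|_0+|W|_0\le C\|(\cL+\lambda)W\|_0 .
\end{equation}
If, in addition, $W$ has compact support in $\{|x_1-\ls|<2d\}$, then
\begin{equation}\label{L2-local}
\|W\|_0\le C\|(\cL+\lambda+j\bar A_1')W\|_0\qquad\text{for }j=1,\dots,k.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop-classical}(a), followed by a cut-off in the case of \eqref{L2-local}, we may assume that $W\in C^1(\overline\Om)$. For $\tau\ge0$, integration by parts gives
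\begin{equation}\label{energy}
\begin{split}
&2\int_\Om e^{-\tau x_1}W\cdot(\cL+\lambda+j\bar A_1')W\\
&\quad=\int_\Om e^{-\tau x_1}W\cdot\Big(\cK_j+\tau A_1+2\lambda-\sum_{i=1}^n\der_i(A_i-\bar A_i)\Big)W\\
&\qquad+e^{-\tau L}\int_{\Gamma_L}W\cdot A_1W-\int_{\Gamma_0}W\cdot A_1W .
\end{split}
\end{equation}
Taking $\tau=j=0$ and using Condition \ref{cond}, we get \eqref{L2-global}.

By (ii), $\bar A_1(\ls)\ge0$. If $z\in\ker\bar A_1(\ls)$, then $z\cdot\bar A_1z$ vanishes at $\ls$ and is nonnegative to the right of $\ls$, so $z\cdot\bar A_1'(\ls)z\ge0$. Hence $\cK_j(\ls)=\cK_0(\ls)+2j\bar A_1'(\ls)$ is positive definite on $\ker\bar A_1(\ls)$. We can therefore fix $\tau$ so large that $\cK_j+\tau\bar A_1>0$ at $\ls$ for all $j\le k$. By continuity this persists for $|x_1-\ls|\le2d$ with $d$ small. For small $\delta$, \eqref{L2-local} now follows from \eqref{energy}.
\end{proof}

\begin{lemma}\label{lem-Hk}
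Let $\delta$ be small. If $V\in H^k(\Om)$, $V\in\R\be$ on $\Gamma_0$, and $F:=(\cL+\lambda)V\in H^k(\Om)$, then
\[
\|V\|_k+|V|_k\le C(1+\lambda)^k\|F\|_k .
\]
\end{lemma}

\begin{proof}
Set $X_{-1}:=0$ and
\[
X_j:=\sum_{|\alpha|=k,\ \alpha_1=j}\|\der^\alpha V\|_0,\qquad
D:=\|F\|_k+\delta\|V\|_k+(1+\lambda)\|V\|_{k-1}.
\]
Since $k>\frac n2+1$, we have the commutator estimate $\|[\der^\alpha,a]g\|_0\le C\|a\|_k\|g\|_{k-1}$ for $|\alpha|\le k$.

\step1 Let $|\alpha|=k$ and $\alpha_1=j$, and apply $\der^\alpha$ to the equation. The commutators with $A_i-\bar A_i$ are bounded by $C\delta\|V\|_k$. The terms of order $k$ in $[\der^\alpha,\bar\cL]V$ are $j\bar A_1'\der^\alpha V$ and terms that contain exactly $j-1$ derivatives in $x_1$. Thus
\begin{equation}\label{commuted}
\|(\cL+\lambda+j\bar A_1')\der^\alpha V\|_0\le C(D+X_{j-1}).
\end{equation}
If $j=0$, then $\der^\alpha V$ satisfies the boundary condition. Applying \eqref{L2-global} to these derivatives and to $V$, we obtain $X_0+|V|_k\le CD$.

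\step2 Let $j\ge1$, and write $\der^\alpha=\der_1\der^{\tilde\alpha}$. On $\Om_d:=\Om\cap\{|x_1-\ls|>d\}$ the matrix $A_1$ has a uniformly bounded inverse. We apply $\der^{\tilde\alpha}$ to the equation and solve for $\der^\alpha V$, which gives
\[
\|\der^\alpha V\|_{L^2(\Om_d)}\le C(D+X_{j-1}).
\]
Take $\chi\in C_c^\infty((\ls-2d,\ls+2d))$ equal to $1$ on $[\ls-d,\ls+d]$, and apply \eqref{L2-local} to $\chi(x_1)\der^\alpha V$. The additional term $\chi'A_1\der^\alpha V$ vanishes outside $\Om_d$. So \eqref{commuted} and the last estimate yield $X_j\le C(D+X_{j-1})$.

\step3 Induction on $j$ gives $\|V\|_k+|V|_k\le CD$, with $C$ independent of $\lambda$. For small $\delta$ the term $C\delta\|V\|_k$ is absorbed. We conclude by \eqref{L2-global} and the inequality $\|V\|_{k-1}\le\varepsilon\|V\|_k+C\varepsilon^{1-k}\|V\|_0$, where $\varepsilon$ is a small multiple of $(1+\lambda)^{-1}$.
\end{proof}

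\subsection{Proof of Theorem \ref{thm-linear}}
Identity \eqref{energy} is valid for $C^1$ coefficients and $W\in H^1(\Om)$. This proves \eqref{est-0} and the uniqueness.

Suppose first that the $A_i$ are smooth. The space
\[
\mathcal X:=\{V\in H^k(\Om):\ \cL V\in H^k(\Om),\ V\in\R\be\text{ on }\Gamma_0\}
\]
is complete in the norm $\|V\|_k+\|\cL V\|_k$. The bounded operator $\cL+\lambda:\mathcal X\to H^k(\Om)$ is onto for $\lambda=\lambda_0$ by Proposition \ref{prop-classical}(b). By Lemma \ref{lem-Hk}, it is bounded below uniformly for $\lambda\in[0,\lambda_0]$. The method of continuity shows that $\cL$ is onto. Lemma \ref{lem-Hk} with $\lambda=0$ gives \eqref{est-k}, with a constant that does not involve $\lambda_0$.

In general, approximate the $A_i$ in $H^k(\Om)$ by smooth symmetric matrices that satisfy \eqref{small}. The corresponding solutions obey \eqref{est-k} uniformly, and a weak limit point solves \eqref{bvp} and satisfies \eqref{est-k}. \qed

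\section{Accelerating transonic solutions to the steady Euler--Poisson system}\label{sec-3}

\subsection{Preliminaries}
We recall the background flows of \cite{LuoXin} and \cite[Lemma 3.1]{BDX}. Fix $\gam>1$ and positive constants $J$, $S_0$, $\bar\rho_I$, and put
\[
\us:=(\gam S_0J^{\gam-1})^{\frac1{\gam+1}},\qquad \zeta_0:=\frac{J}{\bar\rho_I\us},\qquad \beta(u):=u-\us^{\gam+1}u^{-\gam}.
\]
Given a positive function $\bar u(x_1)$, define
\begin{equation}\label{background}
\bar\rho=\frac J{\bar u},\qquad \bar\bu=\bar u\,\be_1,\qquad
\bar\Phi=\frac{\bar u^2}2+\frac{\gam S_0\bar\rho^{\gam-1}}{\gam-1},\qquad \bar E=\bar\Phi'=\beta(\bar u)\bar u'.
\end{equation}
Then $(\bar\rho,\bar\bu,S_0,\bar\Phi)$ has $K=0$, and it solves \eqref{EP} with $\rho_I=\bar\rho_I$ if and only if
\begin{equation}\label{1d-poisson}
\bar E'=\bar\rho-\bar\rho_I .
\end{equation}
At a sonic point, \eqref{1d-poisson} reads $(\gam+1)(\bar u')^2=(\zeta_0-1)\bar\rho_I$. So a smooth transition with positive acceleration requires $\zeta_0>1$, which we assume from now on.

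\begin{lemma}\label{lem-1d}
For each $u_0\in(0,\us)$ there are numbers $0<\ls<\lmax<l_*:=2\lmax-\ls$ and a real analytic solution $\bar u$ of \eqref{1d-poisson} on $[0,l_*]$ with $\bar u(0)=u_0$ such that
\begin{itemize}
\item[(i)] $\bar u'>0$ on $[0,\lmax)$, $\bar u'(\lmax)=0$, and $\bar u'<0$ on $(\lmax,l_*]$;
\item[(ii)] $\bar u<\us$ on $[0,\ls)$, $\bar u>\us$ on $(\ls,l_*)$, and $\bar u(\ls)=\bar u(l_*)=\us$.
\end{itemize}
\end{lemma}

\begin{proof}
The function
\[
h(u):=\frac2{\beta(u)^2}\int_{\us}^u\beta(t)\Big(\frac Jt-\bar\rho_I\Big)dt
\]
has a removable singularity at $\us$ and is real analytic on $(0,\infty)$. It is positive on an interval $(0,\umax)$, where $\umax>\zeta_0\us$ is a simple zero. Let $\bar u$ solve $\bar u''=\frac12h'(\bar u)$ with $\bar u(0)=u_0$ and $\bar u'(0)=\sqrt{h(u_0)}$. Then $(\bar u')^2=h(\bar u)$, and \eqref{1d-poisson} follows from $\beta'h+\frac12\beta h'=J/u-\bar\rho_I$. The solution increases until it reaches $\umax$ at a finite point $\lmax$, and it is even about that point.
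\end{proof}

\subsection{Precise statement of Theorem \ref{thm-2}}
Let $\Sigma:=(-1,1)^{n-1}$ and $\cN_L:=(0,L)\times\Sigma$, and let $\mathbf n$ be the unit normal on the wall.

\begin{problem}\label{problem}
Given $\rho_I$ in $\cN_L$ and $(\bw_\en,K_\en,S_\en,E_\en,\Phi_{\rm ex})$ on $\Sigma$, find a solution to \eqref{EP} in $\cN_L$ such that
\begin{align}
(u_2,\dots,u_n)=\bw_\en,\ \ K=K_\en,\ \ S=S_\en,\ \ \der_1\Phi=E_\en\quad&\text{at }x_1=0,\label{bc-en}\\
\Phi=\Phi_{\rm ex}\quad&\text{at }x_1=L,\label{bc-ex}\\
\bu\cdot\mathbf n=0,\quad \der_{\mathbf n}\Phi=0\quad&\text{on }(0,L)\times\der\Sigma.\label{bc-wall}
\end{align}
\end{problem}

We extend the data to $x'\in\T:=(\R/4\mathbb Z)^{n-1}$ by the reflections $x_i\mapsto2-x_i$, $i=2,\dots,n$. In the $i$-th reflection, the datum for $u_i$ is extended as an odd function and all the other data as even functions. With $\Om=(0,L)\times\T$, put
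\[
\begin{split}
\sigma:={}&\|(\bw_\en,\,K_\en,\,S_\en-S_0,\,E_\en-\bar E(0))\|_{H^{k+1}(\T)}\\
&+\|\Phi_{\rm ex}-\bar\Phi(L)\|_{H^{k+2}(\T)}+\|\rho_I-\bar\rho_I\|_{H^k(\Om)}.
\end{split}
\]
The finiteness of $\sigma$ expresses the compatibility of the data with the wall conditions.

\begin{theorem}\label{thm-main}
Fix integers $n\ge2$ and $k>\frac n2+1$. Let
\[
\gam>1,\quad J>0,\quad S_0>0,\quad \zeta_0>1,\quad 0<u_0<\us,\quad \ls<L\le\lmax
\]
be arbitrary. There are constants $\bar\sigma,\bar\varepsilon,C>0$, depending only on these parameters, such that the following hold whenever $\sigma\le\bar\sigma$.
\begin{itemize}
\item[(a)] Problem \ref{problem} has a classical solution with
\[
\|(\rho-\bar\rho,\ \bu-\bar\bu,\ S-S_0)\|_{H^k(\cN_L)}+\|\Phi-\bar\Phi\|_{H^{k+2}(\cN_L)}\le C\sigma .
\]
\item[(b)] It is the only solution with $(\rho,\bu,S)\in C^1(\overline{\cN_L})$ and $\Phi\in C^2(\overline{\cN_L})$ that satisfies $\|(\rho-\bar\rho,\bu-\bar\bu,S-S_0,\Phi-\bar\Phi)\|_{C^1(\overline{\cN_L})}\le\bar\varepsilon$.
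\item[(c)] There is a $C^1$ function $\fsn:\overline\Sigma\to(0,L)$ such that $M-1$ has the sign of $x_1-\fsn(x')$, and $\|\fsn-\ls\|_{H^{k-1/2}(\Sigma)}\le C\sigma$.
\item[(d)] If $n=2$, then also $\|(K,S-S_0)\|_{H^{k+1}(\cN_L)}\le C\sigma$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 3.5 of \cite{BDX}, with its index $m$ equal to $k+1$, is contained in the case $n=2$, $K_\en=0$, $\Phi_{\rm ex}=\bar\Phi(L)$, $\rho_I=\bar\rho_I$. Indeed, under \cite[Condition 3.4]{BDX} the norm of the data used there controls $\sigma$. That theorem assumes in addition that $J$ lies outside a certain interval and that $|\bar u/\us-1|$ is small on $[0,L]$. In Theorem \ref{thm-main}, the entrance Mach number can be arbitrarily small. Since $\umax>\zeta_0\us$, the exit Mach number can be arbitrarily large.
\end{remark}

\section{Proof of Theorem \ref{thm-main}}\label{sec-4}

We solve \eqref{EP}, \eqref{bc-en}, \eqref{bc-ex} in $\Om=(0,L)\times\T$ and recover \eqref{bc-wall} by symmetry. With $\rho_{\rm s}:=J/\us$, divide $\bu$, $(\rho,\rho_I)$, $p$, $\Phi$ and $x$ by $\us$, $\rho_{\rm s}$, $\rho_{\rm s}\us^2$, $\us^2$ and $\us\rho_{\rm s}^{-1/2}$, respectively. This preserves \eqref{EP} and only dilates the domain. So we may assume that
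\[
J=\us=\gam S_0=1,\qquad \bar\rho=1/\bar u,\qquad \bar\rho_I=1/\zeta_0<1 .
\]
Define
\begin{equation}\label{PB}
P:=\bar c^{\,-2}=\bar u^{\gam-1},\qquad B:=P-\bar\rho^2=\bar\rho P\beta(\bar u).
\end{equation}
On $[0,l_*)$, the function $B$ has the sign of $x_1-\ls$, and $B'$ has the sign of $\bar u'$.

With a view to the appendix, we allow any $L\in(\ls,l_*)$ in this section. The inequality $L\le\lmax$ is needed only in Proposition \ref{prop-ode}.

\subsection{Symmetric form and the linearized problem}\label{sub-sym}
We use the unknowns $\Phi$ and $U=(\bu,K,S)\in\R^{n+2}$, so that
\[
c^2=(\gam-1)\Big(K+\Phi-\frac{|\bu|^2}2\Big),\qquad
\rho=\varrho(U,\Phi):=\Big(\frac{c^2}{\gam S}\Big)^{\frac1{\gam-1}}.
\]
For $V=(\bv,V_K,V_S)\in\R^{n+2}$, set
\[
\pi(V):=V_K-\bu\cdot\bv-TV_S,\qquad T:=\frac{\rho^{\gam-1}}{\gam-1}.
\]
Then $\der_ip/\rho=\pi(\der_iU)+\der_i\Phi$. Define
\[
\begin{gathered}
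\cR_0:=\Div\bu+c^{-2}\sum_{i=1}^nu_i\big(\pi(\der_iU)+\der_i\Phi\big),\qquad
\cR_K:=\bu\cdot\nabla K,\\
\cR_i:=\bu\cdot\nabla u_i+\pi(\der_iU)\quad(1\le i\le n),\qquad \cR_S:=\bu\cdot\nabla S .
\end{gathered}
\]
These expressions satisfy the identity
\begin{equation}\label{identity}
\cR_K=\sum_{i=1}^nu_i\cR_i+T\cR_S .
\end{equation}
For Lipschitz functions with $\rho,S>0$, the first three equations of \eqref{EP} hold if and only if $\cR_0,\dots,\cR_n,\cR_K,\cR_S$ all vanish.

Fix a smooth function $\phi(x_1)$ such that
\begin{equation}\label{weight}
\phi'>0\quad\text{and}\quad B'+\phi'B>0\qquad\text{on }[0,L].
\end{equation}
If $L\le\lmax$, we can take $\phi'$ to be a small positive constant. If $L>\lmax$, we take $\phi'$ positive, small on $[0,\ls]$ and large on $[\lmax,L]$.

For a constant $\Lambda>0$, define symmetric matrices $A_i(x_1,U,\Phi)$ and a vector $\mathfrak g$ by requiring that, for all $V$ and $W=(\bw,W_K,W_S)$,
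\begin{align*}
W\cdot A_iV&=\bar\rho e^{-\phi}\Big\{u_i\big[c^{-2}\pi(V)\pi(W)+\bv\cdot\bw+\Lambda(V_KW_K+V_SW_S)\big]\\
&\hspace{5em}+\pi(V)w_i+\pi(W)v_i\Big\},\\
W\cdot\mathfrak g&=\bar\rho e^{-\phi}c^{-2}(\bu\cdot\nabla\Phi)\,\pi(W).
\end{align*}
Then
\begin{equation}\label{sym}
\begin{split}
&W\cdot\Big(\sum_{i=1}^nA_i\der_iU+\mathfrak g\Big)\\
&\qquad=\bar\rho e^{-\phi}\Big\{\cR_0\pi(W)+\sum_{i=1}^n\cR_iw_i+\Lambda(\cR_KW_K+\cR_SW_S)\Big\}.
\end{split}
\end{equation}
If \eqref{sym} vanishes for all $W$, then $\cR_i=u_i\cR_0$, $\Lambda\cR_K=-\cR_0$ and $\Lambda\cR_S=T\cR_0$. By \eqref{identity},
\begin{equation}\label{nondeg}
(1+\Lambda|\bu|^2+T^2)\cR_0=0 .
\end{equation}
Hence $\sum_iA_i\der_iU+\mathfrak g=0$ is equivalent to the first three equations of \eqref{EP}.

Let $\bar U:=(\bar\bu,0,S_0)$, $V:=U-\bar U$ and $\Psi:=\Phi-\bar\Phi$. Expanding $A_1\bar U'+\mathfrak g$ and $\varrho$ about the background, we rewrite \eqref{EP} as
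\begin{equation}\label{nonlinear}
\left\{
\begin{aligned}
&\sum_{i=1}^nA_i(x_1,\bar U+V,\bar\Phi+\Psi)\der_iV+\bar A_0V+\cC\Psi=g_1(x_1,V,\Psi,\nabla\Psi),\\
&\Delta\Psi-\bar\rho P\Psi-\ell V=g_2(x_1,V,\Psi)-(\rho_I-\bar\rho_I).
\end{aligned}\right.
\end{equation}
Here $\ell=\der_U\varrho(\bar U,\bar\Phi)$, and $\cC$ is a first-order linear differential operator. The coefficients of $\bar A_0$, $\ell$ and $\cC$ are smooth functions of $x_1$. The functions $g_1,g_2$ are smooth and vanish to second order at $(V,\Psi,\nabla\Psi)=0$. We define $\bar\cL$ by \eqref{operators}, with $\bar A_i:=A_i(x_1,\bar U,\bar\Phi)$ for $i\ge1$, and we put $\be:=(\be_1,0,0)$.

Let $\dot\cR$ denote the linearization of $\cR$ at the background in the direction $(V,\Psi)$. Every $\cR$ vanishes at the background. So $W\cdot(\bar\cL V+\cC\Psi)$ equals the right-hand side of \eqref{sym}, with background coefficients and with $\dot\cR$ in place of $\cR$. We have
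\begin{equation}\label{lin-KS}
\dot\cR_K=\bar u\,\der_1V_K,\qquad \dot\cR_S=\bar u\,\der_1V_S .
\end{equation}
Suppose that $V_K\equiv V_S\equiv0$. Then the linearization of $\varrho$ is $\bar\rho P(\Psi-\bar uv_1)$. Since $\rho\cR_0=\Div(\rho\bu)$ for constant $S$, we obtain
\begin{equation}\label{lin-u}
\bar\rho\dot\cR_0=\der_1(P\Psi-B\bar uv_1)+\bar\rho\sum_{j=2}^n\der_jv_j,\qquad
\dot\cR_i=\bar u(\der_1v_i-\der_iv_1)\quad(i\ge1).
\end{equation}

\begin{lemma}\label{lem-cond}
If $\Lambda$ is sufficiently large, then $\bar\cL$ and $\be$ satisfy Condition \ref{cond}.
\end{lemma}

\begin{proof}
Write $\hat\bv=(v_2,\dots,v_n)$. Completing a square gives
\[
e^{\phi}\,V\cdot\bar A_1V=P\Big(\pi(V)+\frac{\bar\rho v_1}P\Big)^2+\frac BPv_1^2+|\hat\bv|^2+\Lambda(V_K^2+V_S^2).
\]
Thus $\bar A_1$ is positive definite on the hyperplane $\{v_1=0\}$ for all $x_1$, and on $\R^{n+2}$ for $x_1>\ls$. If $V_K=V_S=0$ and $q:=\bar uv_1$, then $\pi(V)=-q$ and
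\[
V\cdot\bar A_1V=e^{-\phi}(Bq^2+|\hat\bv|^2).
\]
In particular $\be\cdot\bar A_1\be<0$ for $x_1<\ls$. This proves (ii) and (iii).

For $V=V(x_1)$ we have $V\cdot\cK_0V=2V\cdot\bar\cL V-(V\cdot\bar A_1V)'$. If $V_K\equiv V_S\equiv0$, then \eqref{lin-u} with $\Psi=0$ gives $V\cdot\bar\cL V=e^{-\phi}(q(Bq)'+\hat\bv\cdot\hat\bv')$. Hence
\[
V\cdot\cK_0V=e^{-\phi}\big((B'+\phi'B)q^2+\phi'|\hat\bv|^2\big),
\]
which is positive definite in $\bv$ by \eqref{weight}. For general $V$, \eqref{lin-KS} shows that $V\cdot\cK_0V$ is the sum of $\Lambda\phi'e^{-\phi}(V_K^2+V_S^2)$ and a form independent of $\Lambda$. So (i) holds for large $\Lambda$.
\end{proof}

We fix such a $\Lambda$. For an operator $\cL$ as in \eqref{operators}, the linear problem to be solved is
\begin{equation}\label{coupled}
\left\{
\begin{aligned}
&\cL V+\cC\Psi=F,\qquad \Delta\Psi-\bar\rho P\Psi-\ell V=f&&\text{in }\Om,\\
&V\in\R\be,\qquad \der_1\Psi=0&&\text{on }\Gamma_0,\\
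&\Psi=0&&\text{on }\Gamma_L .
\end{aligned}\right.
\end{equation}

\subsection{Transversal Fourier modes}\label{sub-ode}
Let $(V,\Psi)$ be a smooth solution to \eqref{coupled} with $\cL=\bar\cL$, $F=0$ and $f=0$. The computation leading to \eqref{nondeg} shows that every $\dot\cR$ vanishes. By \eqref{lin-KS} and the boundary condition, $V_K=V_S=0$. By \eqref{lin-u} and the boundary condition, $\bv=\nabla\psi$ for $\psi:=\int_0^{x_1}v_1\,dx_1$.

Now integrate $\psi$ and $\Psi$ over $\T$ against a real eigenfunction of $-\Delta_{x'}$ with eigenvalue $\mu\ge0$, and keep the names $\psi,\Psi$ for the resulting functions of $x_1$. In the rest of this subsection we write $x,u,\rho,E$ for $x_1,\bar u,\bar\rho,\bar E$, and $\beta$ for $\beta(\bar u)$. Set
\[
q:=u\psi',\qquad m:=P\Psi-Bq,\qquad r:=\rho P(\Psi-q).
\]
Here $m$ and $r$ are the perturbations of the axial mass flux and of the density. The mass equation and the Poisson equation become
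\begin{equation}\label{ode}
m'=\mu\rho\psi,\qquad \Psi''=\mu\Psi+r,\qquad \psi(0)=\Psi'(0)=0 ,
\end{equation}
and the exit condition is $\Psi(L)=0$.

\begin{definition}\label{def-res}
A length $L\in(\ls,l_*)$ is \emph{resonant} if, for some eigenvalue $\mu$ of $-\Delta_{x'}$ on $\T$, problem \eqref{ode} has a solution $(\psi,\Psi)\not\equiv0$ in $C^\infty([0,L])$ with $\Psi(L)=0$.
\end{definition}

The next proposition shows that no $L\le\lmax$ is resonant.

\begin{proposition}\label{prop-ode}
Let $\ls<L\le\lmax$ and $\mu\ge0$. If $(\psi,\Psi)\not\equiv0$ is a solution to \eqref{ode} in $C^\infty([0,L])$, then $\Psi(L)\ne0$.
\end{proposition}

Its proof needs a lower bound for $u''$.

\begin{lemma}\label{lem-upp}
On $(\ls,\lmax]$ we have
\[
\frac{E'}\beta\ge u''\ge-\frac P{3(\gam+1)} .
\]
\end{lemma}

\begin{proof}
On this interval $\beta>0$, $u'\ge0$, $\beta_u=1+\gam u^{-\gam-1}>0$ and $\beta_{uu}<0$. The first inequality follows from $E'=\beta u''+\beta_u(u')^2$. Differentiating again and using \eqref{1d-poisson}, we get
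\[
\beta u'''+3\beta_uu'u''=-\rho^2u'-\beta_{uu}(u')^3\ge-\rho^2u'.
\]
Since $u^2P\beta_u=u^{\gam+1}+\gam\ge\gam+1$ and $P'\ge0$, it follows that
\[
(\beta^3u'')'\ge-\beta^2\rho^2u'\ge-\frac{P(\beta^3)'}{3(\gam+1)}\ge-\frac{(P\beta^3)'}{3(\gam+1)} .
\]
Integrating from $\ls$, where $\beta=0$, gives the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ode}]
The definitions and \eqref{PB} give
\begin{equation}\label{algebra}
\beta r=m-\rho^2\Psi,\qquad \rho^2q=m-ur,
\end{equation}
and the first equation of \eqref{ode} can be written as
\begin{equation}\label{Bq}
(Bq)'=(P\Psi)'-\mu\rho\psi .
\end{equation}

\step1 \emph{We have $(m(0),\Psi(0))\ne(0,0)$.}
Suppose otherwise. On $[0,\ls)$, \eqref{ode} is a regular linear first-order system for $(\psi,m,\Psi,\Psi')$ with zero initial data. So the solution vanishes on $[0,\ls]$. For $x\ge\ls$, let $\omega(x):=\max_{[\ls,x]}(|\psi|+|\Psi|+|\Psi'|)$. Since $B(x)\ge(x-\ls)/C$ on $[\ls,L]$, integration of \eqref{Bq} gives $|q|\le C\omega$. Then $\psi'=\rho q$ and the equation for $\Psi''$ give $\omega(x)\le C\int_{\ls}^x\omega$. Thus $\omega\equiv0$, a contradiction.

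\step2 Set $Y:=\Psi-m$. Then $Y'(0)=0$ by \eqref{ode}. Also $Y(\ls)=0$, because $B(\ls)=0$ and $P(\ls)=1$.

\emph{Claim: There is no $x_0\in[0,\ls)$ at which $\Psi>0$, $\Psi'\ge0$, $Y\ge0$ and $Y'\ge0$.}

By \eqref{ode} and \eqref{algebra}, $m''=\mu(m-ur)-\rho u'm'$. Hence, on $[0,\ls)$,
\[
\Psi''=\mu\Psi+r,\qquad (uY')'=\mu uY+u(1+\mu u)r+u'\Psi',\qquad r=\frac{Y+(\rho^2-1)\Psi}{|\beta|},
\]
where $\rho>1$ and $u'>0$. At a point $x_0$ as in the claim we would have $r>0$, $\Psi''>0$ and $(uY')'>0$. So $\Psi$, $\Psi'$, $Y$ and $uY'$ are positive immediately to the right of $x_0$. As long as these four functions are positive, the equations show that they all increase. They therefore increase on $(x_0,\ls)$, which contradicts $Y(\ls)=0$. This proves the claim.

\step3 \emph{The state at the sonic point.}
If $m(0)=0$, then by Step 1 we can change the sign of the solution so that $\Psi(0)>0$. This contradicts the claim with $x_0=0$. So we may assume that $m(0)>0$. Then $Y(0)<0$, since otherwise $\Psi(0)\ge m(0)>0$ and the claim is again contradicted.

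Let $x_0\in(0,\ls]$ be the first zero of $Y$. On $[0,x_0)$ we have $B<0$, $P<1$, $Y<0$ and
\[
|B|\,q=(1-P)m-PY .
\]
As long as $m>0$, this gives $q>0$, hence $\psi\ge0$, hence $m'\ge0$. By continuation, $q>0$, $m'\ge0$ and $m\ge m(0)$ on all of $[0,x_0)$. At $x_0$ we then have $Y=0$, $Y'\ge0$, $\Psi=m>0$ and $\Psi'=Y'+m'\ge0$. The claim forces $x_0=\ls$. Therefore
\begin{equation}\label{sonic-state}
\psi(\ls)>0,\qquad q(\ls)\ge0,\qquad \Psi'(\ls)\ge0,\qquad a:=\Psi(\ls)=m(\ls)>0 .
\end{equation}

\step4 \emph{A lower bound for $\Psi$.}
Let $x_*$ be the largest number in $(\ls,L]$ such that $\psi>0$ and $\Psi>0$ on $[\ls,x_*)$. On $(\ls,x_*)$ we have $m\ge a$, $\rho<1$, $u'>0$ and $E>0$. Consider
\[
\mathcal W:=E\Psi'-E'(\Psi-a).
\]
We have $E''=-\rho^2u'$, and $Er=u'(m-\rho^2\Psi)$ by \eqref{algebra}. Hence
\[
\mathcal W'=\mu E\Psi+u'(m-\rho^2a)\ge0,\qquad \mathcal W(\ls)=0 .
\]
So $\mathcal W\ge0$, and $(\Psi-a)/E$ is nondecreasing on $(\ls,x_*)$. Its limit at $\ls$ is $\Psi'(\ls)/(1-\bar\rho_I)\ge0$. Thus
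\begin{equation}\label{Psi-lower}
\Psi\ge a\quad\text{on }[\ls,x_*].
\end{equation}
Dividing $\mathcal W\ge0$ by $\beta$, and using Lemma \ref{lem-upp} and $0\le\Psi-a\le\Psi$, we also get
\begin{equation}\label{slope}
u'\Psi'\ge\frac{E'}\beta(\Psi-a)\ge-\frac{P\Psi}{3(\gam+1)}\quad\text{on }(\ls,x_*).
\end{equation}

\step5 \emph{Positivity of $\psi$.}
Define
\[
Q:=Bq^2+(\mu-uP^2)\psi^2-2u\psi\,(P\Psi)' .
\]
Using $(Bq^2)'=2q(Bq)'-B'q^2$, \eqref{Bq} and $\psi'=\rho q$, we find
\begin{equation}\label{Qprime}
Q'=-B'q^2-(uP^2)'\psi^2-2\psi\,\Xi,\qquad \Xi:=\big(u(P\Psi)'\big)'+P^2q .
\end{equation}
The Poisson equation reads $uP\Psi''=\mu uP\Psi+P^2(\Psi-q)$, so $q$ cancels in $\Xi$:
\[
\frac\Xi P=\Big(\mu u+P+(\gam-1)u''+(\gam-1)^2\rho(u')^2\Big)\Psi+(2\gam-1)u'\Psi' .
\]
By Lemma \ref{lem-upp} and \eqref{slope}, on $(\ls,x_*)$ we have
\[
\frac\Xi P\ge\Big(1-\frac{(\gam-1)+(2\gam-1)}{3(\gam+1)}\Big)P\Psi=\frac{5P\Psi}{3(\gam+1)}>0 .
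\]
Since $B$ and $uP^2$ increase there, \eqref{Qprime} gives $Q'\le0$ on $(\ls,x_*)$. At $\ls$, \eqref{Bq} says that $(P\Psi)'=B'q+\mu\psi$. So \eqref{sonic-state} yields
\[
Q(\ls)=\big(-(1+\mu)\psi^2-2B'q\psi\big)(\ls)<0 .
\]
Consequently $Q(x_*)<0$. If $\psi(x_*)$ were zero, we would have $Q(x_*)=Bq^2\ge0$. Hence $\psi(x_*)>0$. Also $\Psi(x_*)\ge a>0$ by \eqref{Psi-lower}. The maximality of $x_*$ gives $x_*=L$, and so $\Psi(L)>0$.
\end{proof}

\subsection{Well-posedness of \eqref{coupled}}

\begin{proposition}\label{prop-coupled}
Let $L\in(\ls,l_*)$ be nonresonant. There are $\delta,C>0$ such that the following holds whenever $\cL$ satisfies \eqref{small}. For $F,f\in H^k(\Om)$, problem \eqref{coupled} has a unique solution with
\begin{equation}\label{coupled-k}
\|V\|_k+|V|_k+\|\Psi\|_{k+2}\le C(\|F\|_k+\|f\|_k).
\end{equation}
For $F,f\in L^2(\Om)$, every solution in $H^1(\Om)\times H^2(\Om)$ satisfies
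\begin{equation}\label{coupled-0}
\|V\|_0+\|\Psi\|_2\le C(\|F\|_0+\|f\|_0).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} By Lemma \ref{lem-cond} and Theorem \ref{thm-linear}, the solution operator $\cL^{-1}$ of \eqref{bvp} is bounded on $H^k$ and extends to a bounded operator on $L^2$, uniformly in $\cL$. By \eqref{est-0}, $\cL^{-1}\cL V=V$ for every $V\in H^1$ that satisfies the boundary condition. For $\bar\cL$ itself, Theorem \ref{thm-linear} applies with every large $k$. By interpolation, $\bar\cL^{-1}$ is bounded on $H^j$ for all $j\ge0$.

Let $\mathcal G$ be the inverse of $\Delta-\bar\rho P$ under the boundary conditions for $\Psi$ in \eqref{coupled}. Since $\bar\rho P>0$ and $\Gamma_0$, $\Gamma_L$ are disjoint closed manifolds, $\mathcal G:H^j\to H^{j+2}$ is bounded for all $j\ge0$. Hence $\cT:=\cC\mathcal G\ell$ is bounded from $H^j$ to $H^{j+1}$, and \eqref{coupled} becomes
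\begin{equation}\label{fredholm}
(I+\cL^{-1}\cT)V=\cL^{-1}(F-\cC\mathcal Gf),\qquad \Psi=\mathcal G(\ell V+f).
\end{equation}

\step2 The operator $\bar\cL^{-1}\cT$ maps $H^j$ boundedly into $H^{j+1}$. So it is compact on $H^j$, and every $V$ in the kernel of $I+\bar\cL^{-1}\cT$ is smooth. For such $V$, the pair $(V,\mathcal G\ell V)$ is a smooth solution to the homogeneous problem considered in \S\ref{sub-ode}. All its Fourier modes vanish because $L$ is nonresonant. By the Fredholm alternative, $I+\bar\cL^{-1}\cT$ is invertible on each $H^j$.

\step3 We have
\[
\cL^{-1}\cT-\bar\cL^{-1}\cT=\cL^{-1}(\bar\cL-\cL)\bar\cL^{-1}\cT .
\]
For $j=0$ and $j=k$, the operator $\bar\cL-\cL:H^{j+1}\to H^j$ has norm at most $C\delta$. So the right-hand side has norm at most $C\delta$ on $H^j$. For small $\delta$, the operator $I+\cL^{-1}\cT$ therefore has a uniformly bounded inverse on $L^2$ and on $H^k$. The proposition follows from \eqref{fredholm}, together with \eqref{est-k} for the trace.
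\end{proof}

\subsection{Well-posedness of Problem \ref{problem}}\label{sub-nonlinear}
We prove (a)--(d) of Theorem \ref{thm-main} for every nonresonant $L\in(\ls,l_*)$. By Proposition \ref{prop-ode}, this covers all $L\in(\ls,\lmax]$.

\step1 \emph{The iteration map.}
Let $V_b(x):=(0,\bw_\en,K_\en,S_\en-S_0)(x')$. By the trace theorem, there is $\Psi_b$ with $\der_1\Psi_b=E_\en-\bar E(0)$ on $\Gamma_0$ and $\Psi_b=\Phi_{\rm ex}-\bar\Phi(L)$ on $\Gamma_L$ such that
\[
\|V_b\|_{k+1}+\|\Psi_b\|_{k+2}\le C\sigma .
\]
Conditions \eqref{bc-en} and \eqref{bc-ex} say that $(V-V_b,\Psi-\Psi_b)$ satisfies the boundary conditions of \eqref{coupled}. For small $R>0$, set
\[
\mathcal I_R:=\{Z=(V,\Psi):\ \|V\|_k+\|\Psi\|_{k+2}\le R\},\qquad \|Z\|_*:=\|V\|_0+\|\Psi\|_2 .
\]
By weak compactness, $\mathcal I_R$ is complete in the metric given by $\|\cdot\|_*$.

For $\tilde Z=(\tilde V,\tilde\Psi)\in\mathcal I_R$, let $\cL_{\tilde Z}$ be the operator with coefficients $A_i(x_1,\bar U+\tilde V,\bar\Phi+\tilde\Psi)$. Since $H^k(\Om)$ is an algebra that is stable under smooth functions,
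\[
\|A_i-\bar A_i\|_k\le CR,\qquad \|g_1(\tilde Z)\|_k+\|g_2(\tilde Z)\|_k\le CR^2 .
\]
Evaluate the $A_i$ and the right-hand sides of \eqref{nonlinear} at $\tilde Z$, and impose \eqref{bc-en} and \eqref{bc-ex}. Proposition \ref{prop-coupled}, applied to $(V-V_b,\Psi-\Psi_b)$, gives a unique solution $Z=(V,\Psi)$ of this linear problem, and
\begin{equation}\label{iteration}
\|V\|_k+|V|_k+\|\Psi\|_{k+2}\le C_*(R^2+\sigma).
\end{equation}
Choose $R=2C_*\sigma$. If $\bar\sigma$ is small, then $\tilde Z\mapsto Z$ maps $\mathcal I_R$ into itself.

\step2 \emph{Contraction.}
Let $Z^1,Z^2$ be the images of $\tilde Z^1,\tilde Z^2$. Then $Z^1-Z^2$ solves \eqref{coupled} with $\cL=\cL_{\tilde Z^1}$ and
\[
F=g_1(\tilde Z^1)-g_1(\tilde Z^2)-(\cL_{\tilde Z^1}-\cL_{\tilde Z^2})V^2,\qquad f=g_2(\tilde Z^1)-g_2(\tilde Z^2).
\]
By \eqref{coupled-0},
\begin{equation}\label{contraction}
\|Z^1-Z^2\|_*\le C\big(\|\tilde Z^1\|_{W^{1,\infty}}+\|\tilde Z^2\|_{W^{1,\infty}}+\|Z^2\|_{W^{1,\infty}}\big)\|\tilde Z^1-\tilde Z^2\|_* .
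\end{equation}
The sum in parentheses is at most $C\sigma$. So for small $\bar\sigma$ there is a fixed point $Z\in\mathcal I_R$. It gives a classical solution to \eqref{EP}, \eqref{bc-en}, \eqref{bc-ex} in $\Om$, with the estimate stated in (a).

The derivation of \eqref{contraction} uses $H^k$ regularity only for $\tilde Z^1$. It therefore applies with $\tilde Z^1=Z^1=Z$, and with $\tilde Z^2=Z^2$ any solution in $W^{1,\infty}\times W^{2,\infty}$ of small $W^{1,\infty}$-norm. Hence there is $\varepsilon_0>0$, independent of $\sigma\le\bar\sigma$, such that every such solution with $\|Z^2\|_{W^{1,\infty}}\le\varepsilon_0$ equals $Z$.

\step3 \emph{The wall conditions.}
The system and the extended data are invariant under the maps $x_i\mapsto2-x_i$, $u_i\mapsto-u_i$, written here in the original variables. By uniqueness, the solution is invariant too. So $u_i=\der_i\Phi=0$ on $x_i=\pm1$, which is \eqref{bc-wall}. This proves (a). Conversely, a solution as in (b) extends by reflection to a solution in $\Om$ with $U\in W^{1,\infty}$ and $\Phi\in W^{2,\infty}$. We fix $\bar\varepsilon$ small in terms of $\varepsilon_0$ and then reduce $\bar\sigma$. Then (b) follows from Step 2.

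\step4 \emph{The sonic interface.}
The background Mach number $\bar M=\bar u^{(\gam+1)/2}$ equals $1$ only at $\ls$ in $[0,L]$, and $\bar M'(\ls)>0$. Moreover $\|M-\bar M\|_k\le C\sigma$. The implicit function theorem gives a $C^1$ function $\fsn$ with the sign property in (c).

Let $\chi(x_1)$ be a cut-off function that equals $1$ near $\ls$ and is supported in a small interval where $\bar M'>0$. Define
\[
\Theta(x):=\Big(x_1+\chi(x_1)\big(\bar M^{-1}(M(x))-x_1\big),\ x'\Big).
\]
Then $\|\Theta-{\rm id}\|_k\le C\sigma$, and we may regard $\Theta$ as a diffeomorphism of $(\R/L\mathbb Z)\times\T$. For $k>\frac n2+1$, the $H^k$ diffeomorphisms of a closed manifold form a topological group, which acts continuously on $H^k$ by composition \cite{IKT}. So $\Theta^{-1}-{\rm id}=-(\Theta-{\rm id})\circ\Theta^{-1}$ has $H^k$-norm at most $C\sigma$. Since $\fsn(x')$ is the first component of $\Theta^{-1}(\ls,x')$, the trace theorem gives the estimate in (c).

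\step5 \emph{The case $n=2$.}
Let $\vartheta$ be a stream function on $[0,L]\times\R$, so that $\nabla\vartheta=(-\rho u_2,\rho u_1)$. All norms below are taken over one period. By \eqref{iteration}, $\nabla\vartheta$ is bounded both in $H^k(\Om)$ and in $H^k(\Gamma_0)$. So $x\mapsto(x_1,\vartheta(x))$ and $\vartheta(0,\cdot)$ are changes of variables of class $H^{k+1}$, with differentials close to the identity. Since $\bu\cdot\nabla S=0$, we have $S=\mathfrak s(\vartheta)$, where
\[
\mathfrak s'(\vartheta(0,x_2))=\frac{S_\en'(x_2)}{(\rho u_1)(0,x_2)} .
\]
Thus $\|\mathfrak s'\|_{H^k}\le C\sigma$, and $\nabla S=\mathfrak s'(\vartheta)\nabla\vartheta$ satisfies $\|\nabla S\|_k\le C\sigma$. The same argument applies to $K$. This proves (d) and completes the proof of Theorem \ref{thm-main}. \qed

\appendix

\section{Nozzles that extend into the decelerating region}

For $\lmax<L<l_*$, the background flow decelerates near the exit but is still supersonic there.

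\begin{theorem}\label{thm-tail}
Fix $n$ and the background flow. There is a set $\mathcal E\subset(\lmax,l_*)$, with no accumulation point in $[\lmax,l_*)$, such that the conclusions of Theorem \ref{thm-main} hold for every $L\in(\ls,l_*)\setminus\mathcal E$.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the set of resonant lengths. By \S\ref{sub-nonlinear}, it suffices to show that $\mathcal E\cap(\lmax,L_1]$ is finite for each $L_1\in(\lmax,l_*)$. We use the notation of \S\ref{sub-ode}, and we choose $\phi$ to satisfy \eqref{weight} on $[0,L_1]$.

Let $(\psi,\Psi)$ solve \eqref{ode} with $\Psi(L)=0$, where $\lmax<L\le L_1$. By \eqref{Bq},
\[
\big(e^{-\phi}(Bq^2+\mu\psi^2)\big)'=e^{-\phi}\big(2q(P\Psi)'-(B'+\phi'B)q^2-\phi'\mu\psi^2\big).
\]
The integral of the left-hand side over $(0,L)$ is nonnegative. Hence $\int q^2\le C\int((\Psi')^2+\Psi^2)$, with $C$ independent of $\mu$ and $L$. Multiplying the equation for $\Psi$ by $\Psi$, we then get
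\[
\int_0^L(\Psi')^2+(\mu+\rho P)\Psi^2=\int_0^L\rho Pq\Psi\le\frac12\int_0^L(\Psi')^2+C\int_0^L\Psi^2 .
\]
If $\mu>C$, then $\Psi=q=0$, and so $\psi=0$. Thus only finitely many eigenvalues $\mu$ can produce a resonance in $(\lmax,L_1]$.

Fix one of them. On $(\ls,l_*)$ the system \eqref{ode} is regular and has analytic coefficients, so each solution extends analytically up to $l_*$. By Proposition \ref{prop-ode}, the map $(\psi,\Psi)\mapsto\Psi(\lmax)$ is injective on the space of solutions. This space therefore has dimension at most one. For a nonzero element, the analytic function $\Psi$ has only finitely many zeros in $[\lmax,L_1]$.
\end{proof}

The proof of Proposition \ref{prop-ode} uses $\bar u'\ge0$, and we have not determined whether $\mathcal E$ is always empty.

\begin{thebibliography}{99}

\bibitem{BDXX} M. Bae, B. Duan, J. Xiao and C. Xie, \emph{Structural stability of supersonic solutions to the Euler--Poisson system}, Arch. Ration. Mech. Anal. 239 (2021), 679--731.

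\bibitem{BDXsub} M. Bae, B. Duan and C. Xie, \emph{Subsonic flow for the multidimensional Euler--Poisson system}, Arch. Ration. Mech. Anal. 220 (2016), 155--191.

\bibitem{BDX} M. Bae, B. Duan and C. Xie, \emph{Classical solutions to a mixed-type PDE with a Keldysh-type degeneracy and accelerating transonic solutions to the Euler--Poisson system}, arXiv:2505.16354.

\bibitem{Friedrichs} K. O. Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. 11 (1958), 333--418.

\bibitem{Hanan} M. Hanan, \emph{Oscillation criteria for third-order linear differential equations}, Pacific J. Math. 11 (1961), 919--944.

\bibitem{IKT} H. Inci, T. Kappeler and P. Topalov, \emph{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. 226 (2013), no. 1062.

\bibitem{Kuzmin} A. G. Kuz'min, \emph{Boundary Value Problems for Transonic Flow}, Wiley, 2002.

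\bibitem{LaxPhillips} P. D. Lax and R. S. Phillips, \emph{Local boundary conditions for dissipative symmetric linear differential operators}, Comm. Pure Appl. Math. 13 (1960), 427--455.

\bibitem{LuoXin} T. Luo and Z. Xin, \emph{Transonic shock solutions for a system of Euler--Poisson equations}, Commun. Math. Sci. 10 (2012), 419--462.

\bibitem{Mammana} G. Mammana, \emph{Decomposizione delle espressioni differenziali lineari omogenee in prodotti di fattori simbolici e applicazione relativa allo studio delle equazioni differenziali lineari}, Math. Z. 33 (1931), 186--231.

\bibitem{Morawetz} C. S. Morawetz, \emph{On the non-existence of continuous transonic flows past profiles I}, Comm. Pure Appl. Math. 9 (1956), 45--68.

\bibitem{Moser} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations I}, Ann. Scuola Norm. Sup. Pisa (3) 20 (1966), 265--315.

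\bibitem{Rauch} J. Rauch, \emph{Symmetric positive systems with boundary characteristic of constant multiplicity}, Trans. Amer. Math. Soc. 291 (1985), 167--187.

\bibitem{WangXin} C. Wang and Z. Xin, \emph{Smooth transonic flows of Meyer type in de Laval nozzles}, Arch. Ration. Mech. Anal. 232 (2019), 1597--1647.

\bibitem{WengXin1} S. Weng and Z. Xin, \emph{Smooth transonic flows with nonzero vorticity to a quasi two dimensional steady Euler flow model}, arXiv:2309.07468.

\bibitem{WengXin2} S. Weng and Z. Xin, \emph{Some three dimensional smooth transonic flows for the steady Euler equations with an external force}, arXiv:2404.18110.

\bibitem{WengYang} S. Weng and W. Yang, \emph{Three-dimensional smooth transonic spiral flows with nontrivial vorticity in annular cylinders}, arXiv:2612.12721.

\bibitem{WYZ} S. Weng, W. Yang and N. Zhang, \emph{Smooth subsonic and transonic flows with nonzero angular velocity and vorticity to steady Euler--Poisson system in a concentric cylinder}, arXiv:2308.10520.

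\end{thebibliography}

\end{document}
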